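# Quotients of Lattice-Ordered Domains

Claude

*Autonomous unpublished manuscript*

# Preface

A total order on an integral domain extends to its field of quotients. For lattice orders there are two corresponding questions, which go back to the work of Conrad and Dauns and of Henriksen around 1970. Can every lattice-ordered integral domain be embedded in some lattice-ordered field? Does its order always extend to a lattice order on its own field of quotients? This paper answers both in the negative.

The principal ideal domain
$$\mathbf Q(\sqrt3)\,\bigl[\,t,\ t^{-1},\ (2-t)^{-1},\ (2-t^{-1})^{-1}\bigr]$$
has an archimedean lattice order, with $1>0$, under which it embeds in no lattice-ordered field, and indeed in no lattice-ordered division ring. There is also an archimedean lattice-ordered algebra over $\mathbf R$ that is an integral domain and embeds in no lattice-ordered field. In both examples, inverting a single element is enough to force zero-divisors.

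For the second question, the familiar rings are already counterexamples. The coefficientwise order on $\mathbf R[t]$ extends to no lattice order on $\mathbf R(t)$. This settles the case studied by Ma and Redfield, with no further hypothesis on the extension. Likewise, the coefficientwise order on $\mathbf Z[t,t^{-1}]$ extends to no lattice order on $\mathbf Q(t)$.

We use the notation of [Fine, Gillman & Lambek (1965)], in which a ring of quotients is treated as a direct limit of modules, one for each ideal of denominators. There the lattice operations of a ring of functions pass to the limit. Here we suppose that lattice operations exist on the quotients and ask what they do to one such module at a time. In Chapter 2, the components of a quotient turn out to keep its denominator, and this produces a square root where there should be none. In Chapters 3–5, the denominators of absolute values lead to recurrences and poles that cannot exist.

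# Contents

1. Lattice-Ordered Rings and Their Quotients
2. Domains Contained in No Lattice-Ordered Field
3. Polynomials and Laurent Polynomials
4. Expansions at Infinity
5. $\mathbf R(t)$ as a Lattice of Functions

# 1. Lattice-Ordered Rings and Their Quotients

**1.1.** LATTICE-ORDERED RINGS. An *$\ell$-ring* is a ring with 1, together with a translation-invariant lattice order in which products of elements $\ge0$ are $\ge0$. An *$\ell$-domain* is a commutative $\ell$-ring without zero-divisors, and an *$\ell$-field* is an $\ell$-ring that is a field. An *embedding* is an injective ring homomorphism that preserves $\vee$ and $\wedge$. The order is *archimedean* if $nf\le g$ for all natural $n$ implies $f\le0$.

We write $f^+=f\vee0$, $f^-=(-f)\vee0$, and $|f|=f^++f^-$. In every $\ell$-ring, $|fg|\le|f||g|$. Elements $f,g$ are *disjoint* if $|f|\wedge|g|=0$. An additive subgroup $I$ is *solid* if $|f|\le|g|$ and $g\in I$ imply $f\in I$.

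We use the following standard facts about abelian lattice-ordered groups [Birkhoff (1967)]. If $nf\ge0$ for some integer $n>0$, then $f\ge0$. A sum of solid subgroups is solid. A sum of pairwise disjoint solid subgroups is direct and is ordered componentwise. The quotient by a solid subgroup is lattice-ordered, and the quotient map preserves the lattice operations.

**1.2.** MODULES OF QUOTIENTS. Let $A$ be an integral domain. As in [Fine, Gillman & Lambek (1965), 1.2 and 1.10], its field of quotients is
$$\mathcal Q(A)=\varinjlim_{d\ne0}\operatorname{Hom}(d),$$
where $\operatorname{Hom}(d)$ is the module of $A$-homomorphisms from the ideal $(d)$ into $A$. We identify it with $\frac1dA$. In particular, $\mathcal Q(A)/A$ is a torsion module.

LEMMA. *Let $A=k[t]$, where $k$ is a field, and let $I$ be an $A$-submodule of $\mathcal Q(A)$. For $0\ne q\in A$, the space $(\frac1qI)/I$ has dimension at most $\deg q$ over $k$.*

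PROOF. Any finitely many elements of $I$ lie in a single $\operatorname{Hom}(d)\cong A$, and so generate a cyclic module $fA\subset I$. Hence any finitely many elements of $(\frac1qI)/I$ lie in the image of some $(\frac1qfA)/fA$, whose dimension is at most $\deg q$. ∎

**1.3.** THE TWO PROBLEMS. Let $A$ be an $\ell$-domain. An order on $\mathcal Q(A)$ *extends* that of $A$ if it induces the given order on $A$. We do not require in advance that $A$ be a sublattice. The problems are these.

(1) *Is there an embedding of $A$ in an $\ell$-field?*

(2) *Does the order of $A$ extend to one that makes $\mathcal Q(A)$ an $\ell$-field?*

Conrad and Dauns embedded certain finitely rooted $\ell$-fields in fields of power series [Conrad & Dauns (1969)]. Steinberg carried their theorem over to domains by lattice-ordering a ring of quotients [Steinberg (1972)]; among his hypotheses is that multiplication by each positive special element preserves the lattice operations. Rings of quotients of $f$-rings are treated in [Anderson (1965)]. Problem (1) is the subject of [Henriksen (1972)]. Problem (2) is studied in [Ma & Redfield (2004)], where archimedean extensions of the coefficientwise order on $\mathbf R[t]$ are excluded under additional hypotheses. I know of no earlier counterexample to either problem.

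Lattice orders on the complex field have recently been constructed [He (2026), Bao & Zhang (2026)], so a failure of formal reality is not in itself an obstacle to (1). The obstacle found below is of another kind: in each of our examples, the positive cone is contained in that of a total order.

# 2. Domains Contained in No Lattice-Ordered Field

**2.1.** SPLITTINGS. Let $A$ be an $\ell$-domain with $1>0$. A *splitting* of $A$ consists of pairwise disjoint solid subgroups $A_{-1},A_0,A_1$ with sum $A$, and elements $x,y>0$, such that:

($\alpha$) $1\in A_0$, and $A_0A_i\subset A_i$ for each $i$;

($\beta$) $x\in A_1$, $y\in A_{-1}$, and $xy\in A_0$;

($\gamma$) $(x+y)A_i\subset A_0+A_i$ for $i=\pm1$;

($\delta$) there is $c\ge0$ in $A$ with $(1-x-y)c\ge1$.

Throughout this chapter we write
$$a=1-x-y.$$

The models are rings of series, divided into terms of negative, zero, and positive weight. For such series, the part of $1/a$ of weight zero is $(1-4xy)^{-1/2}$. This is familiar from the Wiener–Hopf method for random walks [Spitzer (1964)] and from the study of diagonals of rational series [Furstenberg (1967)]. We show that a square root is forced in an arbitrary $\ell$-domain, where no limits are available.

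**2.2 LEMMA** *Let $A$, with a splitting, be embedded in an $\ell$-ring $B$ having the same unity. If $f\in B$ and $af\ge0$, then $f\ge0$.*

PROOF. We have $f\ge(x+y)f\ge-(x+y)f^-$. Hence $f^-\le(x+y)f^-$, that is, $af^-\le0$. By ($\delta$),
$$0\le f^-\le(ca)f^-=c(af^-)\le0.\qquad∎$$

**2.3 THEOREM** *Let $A$, with a splitting, be embedded in an $\ell$-domain $B$ in which $a$ is a unit. Put*
$$B_i=\{f\in B:|f|\le g\text{ for some }g\in A_i\}.$$
*Then there exist $r_0,p\in B_0$ such that $r_0\ge1$ and*
$$(r_0-2p)^2=(1-4xy)\,r_0^2.$$

PROOF. The $B_i$ are solid subgroups. They are pairwise disjoint because $A$ is a sublattice of $B$. Their sum is therefore direct, solid, and ordered componentwise, and it contains $A$. From $|fg|\le|f||g|$ and ($\alpha$), ($\gamma$), we obtain $B_0B_i\subset B_i$ for each $i$, and
$$xB_i+yB_i\subset B_0+B_i\qquad(i=\pm1).$$

Let $r=a^{-1}$. Since $ar\ge0$ and $a(c-r)\ge0$, Lemma 2.2 gives $0\le r\le c$. The equation $r=1+(x+y)r$ then gives $r\ge1$, and hence $r\ge1+x+y$. Thus
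$$r=r_{-1}+r_0+r_1,\qquad r_i\in B_i,\quad r_0\ge1,\quad r_{-1}\ge y>0.$$

Take the $B_1$-component of the equation
$$1=ar_{-1}+(r_0-xr_0-yr_0)+ar_1.$$
Since $ar_{-1}\in B_{-1}+B_0$, we find that the $B_1$-component of $ar_1$ is $xr_0$. As $ar_1\in B_0+B_1$, there is $p\in B_0$ with
$$ar_1=xr_0-p.\tag{1}$$
In other words, over the ring $B_0[x,y]$, the component $r_1$ belongs to the same module $\operatorname{Hom}(a)$ as $r$ itself.

Now put $N=xyr_0^2-pr_0+p^2\in B_0$. Because $x+y=1-a$,
$$(xr_0-p)(yr_0-p)=N+apr_0.$$
Multiplying by $r$ and using (1), we get
$$r_1(yr_0-p)=Nr+pr_0.\tag{2}$$
The left side lies in $B_0+B_1$, while the $B_{-1}$-component of the right side is $Nr_{-1}$. Hence $Nr_{-1}=0$, and so $N=0$. Finally,
$$(r_0-2p)^2=(1-4xy)r_0^2+4N.\qquad∎$$

**2.4 COROLLARY** *Let $A$ have a splitting. Suppose that $1-4xy$ is not a square in $\mathcal Q(A)$, and that $(1-4xy)g^2\ge0$ for some nonzero $g\in A_0$. Give*
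$$D=A\oplus As,\qquad s^2=(1-4xy)g^2,$$
*the componentwise order. Then $D$ is an $\ell$-domain, and it has no embedding in an $\ell$-domain in which $a$ is a unit. In particular, $D$ embeds in no $\ell$-field.*

PROOF. Since $s^2\ge0$ in $A$, the ring $D$ is an $\ell$-ring. It is a subring of a quadratic field extension of $\mathcal Q(A)$, and so is a domain.

Suppose that $D$ is embedded in an $\ell$-domain $B$ in which $a$ is a unit. By Theorem 2.3, the elements $sr_0$ and $g(r_0-2p)$ have the same square. Hence
$$sr_0=\pm g(r_0-2p)\in B_0.$$
Since $r_0\ge1$, we get $s\le sr_0\le b$ for some $b\in A_0$. But $b-s$ has second coordinate $-1$, so it is not $\ge0$ in $D$.

The last assertion follows because $a\ne0$, by ($\delta$). ∎

**2.5.** THE RING $D_1$. Let
$$A=\mathbf Q\bigl[\,t,\ t^{-1},\ (2-t)^{-1},\ (2-t^{-1})^{-1}\bigr]\subset\mathbf Q(t).$$
Each $f\in A$ has a Laurent expansion $\sum_{n\in\mathbf Z}f_nt^n$ in the annulus $\frac12<|t|<2$. Define $f\ge0$ to mean that all $f_n\ge0$. Sums and products of such elements are again $\ge0$. Let
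$$D_1=A\oplus A\sqrt3,$$
with the componentwise order.

THEOREM. *$D_1$ is an archimedean $\ell$-domain, with $1>0$, that embeds in no $\ell$-field.*

PROOF. By partial fractions, $A$ is spanned over $\mathbf Q$ by the integral powers of $t$ and the positive powers of $(2-t)^{-1}$ and $(2-t^{-1})^{-1}$. Consequently, for $f\in A$:

- all $f_n$ are rational;
- the series $\sum_{n>0}f_nt^n$ and $\sum_{n<0}f_nt^n$ belong to $A$;
- for large $n$, both $2^nf_n$ and $2^nf_{-n}$ are polynomials in $n$.

The coefficients therefore have constant sign far enough out in each direction. So $\sum|f_n|t^n$ differs from
$$\pm\sum_{n>0}f_nt^n\pm\sum_{n<0}f_nt^n$$
by a Laurent polynomial, for a suitable choice of signs, and hence belongs to $A$. Thus $A$ is an $\ell$-domain. Both $A$ and $D_1$ are archimedean, since they are ordered by rational coordinates.

Let $A_{-1},A_0,A_1$ consist of the elements supported on $n<0$, $n=0$, and $n>0$, respectively. Put $x=t/4$ and $y=t^{-1}/4$. Conditions ($\alpha$)–($\gamma$) are immediate. For ($\delta$), take $c=(1-2x)^{-1}(1-2y)^{-1}\ge0$. Then
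$$ac=\tfrac12\bigl[(1-2x)^{-1}+(1-2y)^{-1}\bigr]\ge1.$$
Finally, $1-4xy=3/4$ is not a square in $\mathbf Q(t)$. Apply Corollary 2.4 with $g=2$. ∎

**2.6 THEOREM** *$D_1$ embeds in no lattice-ordered division ring.*

PROOF. Suppose that $B$ is such a division ring, and write $s=\sqrt3\in D_1$. The proof of Theorem 2.3, as far as (1), does not use commutativity of $B$. It provides $r$, the $r_i$, and $p$. We also have $B_iB_0\subset B_i$.

Call $g\in B$ *admissible* if $g>0$, $g^{-1}>0$, and $gt=tg$. Conjugation by such an element is an automorphism of the $\ell$-ring $B$ that fixes $\mathbf Q(t)$ pointwise. It fixes $r$ and preserves each $B_i$. Hence $g$ commutes with every $r_i$ and, by (1), with $p$.

Both $t$ and $s$ are admissible, so both commute with $r_0$ and $p$. We show that $r_0$ is admissible too. We have $1\le r_0\le n$ for some integer $n$. If $u=r_0^{-1}$, then $0\le r_0u^\pm\le nu^\pm$. Thus $r_0u^+$ and $r_0u^-$ are disjoint, and their difference is 1. It follows that $r_0u^-=1^-=0$, whence $u>0$.

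Consequently, $t,s,r_0,p$ generate a commutative subfield of $B$. It contains $r$ and, by (1), it contains $r_1$. Identity (2) holds in this subfield, and the remaining steps of 2.3 and 2.4 give the same contradiction as before. ∎

**2.7.** A REAL ALGEBRA. The preceding example depends on the irrationality of $\sqrt3$. Admitting all real scalars does not remove the obstacle.

THEOREM. *There is an archimedean $\ell$-domain $D_2$, containing $\mathbf R$ with its usual order, that embeds in no $\ell$-field.*

PROOF. Consider the series $\sum c_{mn}t_1^mt_2^n\in\mathbf Z[[t_1,t_2]]$ whose coefficients are bounded in absolute value by a polynomial in $m+n$. They form a ring. Let $A$ be its real linear span in $\mathbf R[[t_1,t_2]]$, ordered coefficientwise. Deleting any set of terms from a member of $A$ leaves a member of $A$. Hence $A$ is an archimedean $\ell$-domain.

Let $A_{-1},A_0,A_1$ consist of the series supported on $m<n$, $m=n$, and $m>n$. Put
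$$\varepsilon=3-2\sqrt2<\tfrac14,\qquad x=\varepsilon t_1,\qquad y=\varepsilon t_2.$$
Conditions ($\alpha$)–($\gamma$) hold. The series $c=2\sum t_1^mt_2^n$ satisfies $t_1c\le c$ and $t_2c\le c$, so that $ac\ge(1-2\varepsilon)c\ge1$. This is ($\delta$).

Let $g=\sum(t_1t_2)^n\in A_0$. Since $t_1t_2g\le g$ and $4\varepsilon^2<1$, we have $(1-4xy)g^2\ge0$.

It remains to show that $1-4xy$ is not a square in $\mathcal Q(A)$. Suppose that
$$(1-4\varepsilon^2t_1t_2)h^2=f^2\qquad(f,h\in A,\ h\ne0).$$
Apply to the coefficients an automorphism $\sigma$ of $\mathbf C$ with $\sigma(\sqrt2)=-\sqrt2$. The resulting series $f^\sigma,h^\sigma$ are nonzero complex linear combinations of integer series of polynomial growth. They therefore define nonzero holomorphic functions on the open unit bidisc, and
$$(1-4\eta^2t_1t_2)(h^\sigma)^2=(f^\sigma)^2,\qquad\eta=3+2\sqrt2.$$
At the point $t_1=t_2=1/(2\eta)$, the left side vanishes to odd order and the right side to even order. This is impossible, so Corollary 2.4 supplies $D_2$. ∎

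REMARK. The cones of $D_1$ and $D_2$ are contained in total orders. For $D_1$, evaluate $t$ at a transcendental number in $(\frac12,2)$. For $D_2$, send $s$ to the series $g\sqrt{1-4xy}$ with constant term 1, and order $\mathbf R[[t_1,t_2]]$ by the sign of the lexicographically first nonzero coefficient.

# 3. Polynomials and Laurent Polynomials

**3.1.** COEFFICIENTWISE ORDERS. Let $k$ be a subfield of $\mathbf R$. Ordered coefficientwise, the rings $k[t]$ and $k[t,t^{-1}]$ are $\ell$-domains. They embed in the field $k((t))$, also ordered coefficientwise. For these rings, therefore, only problem (2) of 1.3 is at issue.

LEMMA. *Let $A$ be $k[t]$ or $k[t,t^{-1}]$, and suppose that $k(t)$ is an $\ell$-field whose order extends that of $A$. Then $A$ is solid in $k(t)$. In particular, the lattice operations of $A$ agree with those of $k(t)$.*

PROOF. For $h\in A$, let $h^*$ be obtained by replacing each coefficient with its absolute value. Then $|h|\le h^*$. Hence
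$$J=\{f\in k(t):|f|\le g\text{ for some }g\in A\}$$
is an $A$-module containing $A$. We must show that $J=A$.

Otherwise, by Bézout's identity, $J$ contains $1/q$ for some irreducible polynomial $q$ that is not a unit of $A$. Choose $g\in A$ with $|1/q|\le g$. If $A=k[t]$ and $q=t$, then $1\le tg$, which is false. So we may assume that $q(0)\ne0$.

Let $d=\deg q$. For large $N$, write $t^N=qh+\rho$ with $\deg\rho<d$. Then
$$\pm h\le g\cdot(t^N-\rho)^*.$$
Thus $h$ has at most $d+1$ times as many nonzero terms as $g$.

On the other hand, the coefficients satisfy $\sum_iq_ih_{j-i}=0$ for $d\le j<N$. Since $q_0\ne0$, the vanishing of $d$ consecutive members of $h_0,\dots,h_{N-d}$ would force all later ones to vanish, including the leading coefficient. So the number of nonzero terms of $h$ tends to infinity with $N$, a contradiction. ∎

**3.2 LEMMA** *Let $\theta/\pi$ be irrational, $\alpha$ real, and $b>0$. The sequence $b^n|\cos(n\theta+\alpha)|$ satisfies no nontrivial linear recurrence with constant real coefficients, even for large $n$ only.*

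PROOF. This fact is well known, and the proof is short. We may take $b=1$. A recurrence would give, by density and continuity,
$$\sum_{j=0}^dc_j|\cos(\xi+j\theta)|=0\qquad(\xi\in\mathbf R).$$
At $\xi=\pi/2-j\theta$, the $j$th absolute value has a corner and all the others are differentiable. Hence each $c_j=0$. ∎

**3.3 THEOREM** *Let $k$ be $\mathbf Z$ or a subfield of $\mathbf R$. The coefficientwise order on $k[t,t^{-1}]$ has no extension that makes its field of quotients an $\ell$-field.*

PROOF. An extension for $\mathbf Z$ would also be one for $\mathbf Q$, by 1.1. So let $k$ be a field, put $A=k[t,t^{-1}]$, and suppose that an extension exists.

By Lemma 3.1, the torsion module $T=\mathcal Q(A)/A$ is lattice-ordered. Since $t$ and $t^{-1}$ are both positive, multiplication by $t$ is a lattice automorphism of $T$. Let $f_n\in T$ be the class of $t^n/(5t^2-6t+5)$. Then $f_0\ne0$ and
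$$5f_{n+2}-6f_{n+1}+5f_n=0,\qquad|f_n|=t^n|f_0|.$$

All $f_n$ lie in the solid subgroup generated by $u=|f_0|+|f_1|$. This subgroup has an additive lattice homomorphism $\varphi$ into $\mathbf R$ with $\varphi(u)=1$: factor out a maximal proper solid subgroup and apply Hölder's theorem. Approximating scalars from above and below by rationals shows that $\varphi$ is $k$-linear.

The recurrence gives $\varphi(f_n)=C\cos(n\theta+\alpha)$, where $C\ne0$ and $\cos\theta=3/5$. Here $\theta/\pi$ is irrational, since $2\cos\theta$ is not an algebraic integer.

Because $T$ is a torsion module, some nonzero polynomial $\sum c_jt^j$ annihilates $|f_0|$. Hence $\sum c_j|f_{n+j}|=0$ for all $n$. Applying $\varphi$ contradicts Lemma 3.2. ∎

**3.4 THEOREM** *The coefficientwise order on $\mathbf R[t]$ has no extension that makes $\mathbf R(t)$ an $\ell$-field.*

Here $t^{-1}$ need not be positive, so multiplication by $t$ need not preserve the lattice operations. The proof occupies the next two chapters.

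# 4. Expansions at Infinity

**4.1.** NOTATION. From now on, $A=\mathbf R[t]$, and we suppose that $F=\mathbf R(t)$ is an $\ell$-field whose order extends that of $A$. Then $F$ is a real vector lattice, and $A$ is solid in it (3.1).

Write each $f\in\mathbf C(t)$ as $\operatorname{Re}f+i\operatorname{Im}f$, with both parts in $F$, and put
$$m(f)=|\operatorname{Re}f|+|\operatorname{Im}f|\in F.$$
Then
$$m(f+g)\le m(f)+m(g),\qquad m(fg)\le m(f)m(g),\qquad m(\zeta f)\le2|\zeta|\,m(f)\quad(\zeta\in\mathbf C).$$

For $\lambda\in\mathbf C$, let $e_\lambda=1/(t-\lambda)$. We shall use the identities
$$e_\lambda=-\sum_{j=0}^{n-1}\lambda^{-1-j}t^j+\lambda^{-n}t^ne_\lambda\qquad(\lambda\ne0),\tag{1}$$
$$e_\mu-e_\lambda=(\mu-\lambda)e_\lambda e_\mu.\tag{2}$$

**4.2 LEMMA** *There do not exist $u\in F$ and a real $R>0$ such that $t^n\le R^nu$ for all large $n$.*

PROOF. Suppose that they exist; then $u>0$. After multiplying $u$ by a power of $t/R$, we may assume that $u\in\operatorname{Hom}(q)$ with $q(0)\ne0$. Choose $\lambda\in\mathbf C$, with argument an irrational multiple of $\pi$, such that $|\lambda|$ exceeds $R$ and the moduli of all zeros of $q$. Put $w=m(e_\lambda)$. Since $A$ is solid, $w\notin A$. By (1),
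$$w\le p_n+2|\lambda|^{-n}t^nw\qquad\text{for some }p_n\in A.\tag{3}$$
Let $I$ be the solid subspace generated by $A$ and the elements $t^jw$ $(j\ge0)$. It is an $A$-module.

*First, $uI\not\subset I$.* By 1.2, the classes of the $t^jw$ span a finite-dimensional subspace of $F/A$. So for large $d$, the element $z=(1+t+\dots+t^d)w$ has the property that every element of $I/A$ is bounded by a real multiple of its class. If $uz\in I$, then $uz\le Mz$ in $F/A$ for some real $M$. By (3), we then have in $F/A$
$$|\lambda|^nz\le2t^nz\le2R^nuz\le2MR^nz$$
for all large $n$. This forces $z\in A$, and hence $w\in A$, which is false.

*Next, we construct a positive functional on $I$.* Let $W\ne0$ be the image of $uI$ in $F/I$. It is an $A$-module annihilated by $q$, so it is finite-dimensional (1.2). Its elements $\ge0$ form a convex cone that spans $W$, is not all of $W$, and is invariant under $t$. The dual cone is therefore closed and nonzero, contains no line, and is invariant under the transpose of $t$.

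By the Perron–Frobenius theorem for cones [Krein & Rutman (1948)], a linear map of a finite-dimensional real space that preserves a nonzero closed convex cone containing no line has an eigenvector in that cone. Thus there are a nonzero positive functional $\psi$ on $W$ and a real $r\ge0$ with $\psi(tv)=r\psi(v)$ for $v\in W$. Since $qW=0$, we have $q(r)=0$, and so
$$0<r<|\lambda|.$$

Define $\varphi(f)=\psi(uf+I)$ for $f\in I$. This is a nonzero positive functional with $\varphi(tf)=r\varphi(f)$. If $\varphi(1)=0$, then $\varphi$ vanishes on $A$; by (3) it vanishes at $w$, and hence on all of $I$. So we may normalize to $\varphi(1)=1$. Then $\varphi(p)=p(r)$ for $p\in A$.

*Finally, we consider an absolute value.* Put
$$f=\operatorname{Re}e_\lambda,\qquad a_j=-\operatorname{Re}\lambda^{-1-j},\qquad s_n=\sum_{j=0}^{n-1}a_jt^j.$$
By (1),
$$\bigl||f|-|s_n|\bigr|\le|f-s_n|\le2|\lambda|^{-n}t^nw.$$
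Write $|f|=P/Q$ with $P,Q\in A$ and $Q\ne0$. Then
$$\varphi\Bigl(\bigl|P-Q|s_n|\bigr|\Bigr)\le2(r/|\lambda|)^n\,\varphi(|Q|w)\longrightarrow0.$$
Since $r>0$, each coefficient of $P-Q|s_n|$ tends to zero. Hence $Q\sum_j|a_j|t^j=P$ in $\mathbf R[[t]]$, contrary to Lemma 3.2. ∎

**4.3.** THE COEFFICIENTS AT INFINITY. Each $f\in F$ has an expansion
$$f=\sum_jc_j(f)\,t^j\in\mathbf R((t^{-1})),$$
with $c_j(f)=0$ for large positive $j$. We write $f\preceq g$ if $c_j(f)\le c_j(g)$ for all $j$.

THEOREM. *If $f\le g$, then $f\preceq g$. In particular, $|c_j(f)|\le c_j(|f|)$.*

PROOF. It suffices to show that $g\ge0$ implies $0\preceq g$. Let $g\in\operatorname{Hom}(q)$. Write $t^ng=p_n+v_n$, where $p_n\in A$ and $v_n$ is a proper fraction with denominator $q$. These fractions form a finite-dimensional space, and $v_{n+1}$ is obtained from $v_n$ by a fixed linear map. The coordinates of $v_n$ in a basis therefore grow at most exponentially. Hence $|v_n|\le R^nu$ for suitable $R>0$ and $u\in F$.

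Since $p_n+v_n\ge0$, we have $p_n^-\le|v_n|$. If some $c_j(g)<0$, then
$$|c_j(g)|\,t^{n+j}\le p_n^-\le R^nu$$
for all large $n$. This contradicts Lemma 4.2. ∎

**4.4.** TAME SETS. For each integer $k\ge1$, put
$$w_k=\frac{kt^{k+1}}{t-k}=\sum_{j\le k}k^{k+1-j}t^j.$$
The coefficients of a rational function grow at most exponentially. Hence each $w\in F$ satisfies $w\preceq w_k$ for all large $k$.

Call a set $S\subset\mathbf C(t)$ *tame* if there is $k$ such that $m(f)\preceq w_k$ for all $f\in S$. Finite sets are tame, as are finite unions of tame sets. By Theorem 4.3, if $S$ and $S'$ are tame, so is $\{ff':f\in S,\ f'\in S'\}$.

Let $G$ be the open set of all $\lambda\in\mathbf C$ having a neighborhood $V$ for which $\{e_\mu:\mu\in V\}$ is tame.

THEOREM. *$\mathbf C-G$ is countable. Hence $G$ is a connected dense open set.*

PROOF. The sets $\Lambda_k=\{\lambda:m(e_\lambda)\preceq w_k\}$ cover $\mathbf C$, and each has only countably many isolated points. So it is enough to show that a non-isolated point $\lambda$ of $\Lambda_k$ belongs to $G$. Write $e=e_\lambda$.

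Fix $n\ge1$, and let $\mu_1,\dots,\mu_n$ be distinct points of $\Lambda_k$. By partial fractions, $\Pi=e_{\mu_1}\cdots e_{\mu_n}$ is a complex linear combination of the $e_{\mu_i}$. Hence $c_j(m(\Pi))=0$ for $j>k$. Replacing the factors one at a time and using (2) of 4.1, we get
$$m(e^n)\preceq m(\Pi)+2\sum_i|\lambda-\mu_i|\cdot w_k^{n+1}.$$
Letting the $\mu_i$ tend to $\lambda$, we conclude that $c_j(m(e^n))=0$ for $j>k$.

Also $m(e^n)\preceq w_k^n$. With $C=w_k(2k)$, this gives $c_j(m(e^n))\le C^n(2k)^{-j}$. The two facts together yield
$$m(e^n)\preceq C^nv\quad(n\ge1),\qquad\text{where }v=\sum_{j\le k}(2k)^{-j}t^j\in F.$$

Now let $|\mu-\lambda|\le1/(2C)$. Iterating (2) of 4.1 gives
$$e_\mu=\sum_{n=0}^{N-1}(\mu-\lambda)^ne^{n+1}+(\mu-\lambda)^Ne^Ne_\mu.$$
Therefore
$$m(e_\mu)\preceq4Cv+2^{1-N}\,v\cdot m(e_\mu).$$
Letting $N\to\infty$ in each coefficient, we obtain $m(e_\mu)\preceq4Cv$. Thus $\lambda\in G$. ∎

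# 5. $\mathbf R(t)$ as a Lattice of Functions

**5.1.** THE COMPLETION. We keep the hypothesis and notation of Chapter 4. Define
$$\|f\|=\sum_{j\in\mathbf Z}\frac{c_j(|f|)}{|j|!}\qquad(f\in F).$$
The series converges. By Theorem 4.3, it defines a lattice norm that is additive on the positive cone.

Let $L$ be the completion of $F$. A Banach lattice whose norm is additive on the positive cone is isometrically lattice-isomorphic to a space $L^1(\Omega,\nu)$ [Kakutani (1941)]. We identify $L$ with such a space, so that $F$ becomes a sublattice of functions on $\Omega$. Each $c_j$ extends to a continuous positive functional on $L$. If $\chi$ is a bounded measurable function and $f\in L$, then $\chi f$ denotes the pointwise product.

We regard $\mathbf C(t)$ as a subspace of complex $L^1(\Omega,\nu)$. Tame sets are bounded in norm. Since
$$e_\mu-e_\lambda-(\mu-\lambda)e_\lambda^2=(\mu-\lambda)^2e_\lambda^2e_\mu$$
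in the field $\mathbf C(t)$, the mapping $\lambda\mapsto e_\lambda$ is holomorphic on $G$.

LEMMA. *There is $h\ge0$ in $F$ such that every $e_\lambda$ $(\lambda\in G)$ vanishes almost everywhere outside the set where $h>0$.*

PROOF. On a small disc $|\lambda-\lambda_0|<\rho$ in $G$, write
$$e_\lambda=\sum_n(\lambda-\lambda_0)^ng_n,\qquad\sum_n\rho^n\|g_n\|<\infty.$$
Let $\Omega_0$ be the set where some $g_n$ is nonzero; it is $\sigma$-finite. Since $G$ is connected, the identity theorem shows that every $e_\lambda$ $(\lambda\in G)$ vanishes almost everywhere outside $\Omega_0$.

For almost every $\omega\in\Omega_0$, the series $\sum_n(\lambda-\lambda_0)^ng_n(\omega)$ defines a nonzero holomorphic function on the disc, whose zeros have area zero. By Fubini's theorem, some $e_{\lambda_1}$ is nonzero almost everywhere on $\Omega_0$. Take $h=m(e_{\lambda_1})$. ∎

We fix this $h$ and this set $\Omega_0$.

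**5.2.** QUOTIENTS WITH BOUNDED DENOMINATORS. By Theorem 4.4, $\mathbf C$ is the union of an increasing sequence of compact sets $K_n$ such that each $\{e_\lambda:\lambda\in K_n\}$ is tame. To obtain them, exhaust $G$ by compact sets and adjoin the points of $\mathbf C-G$ one at a time.

Let $H_n$ be the set of all $p/q$, where $p,q\in A$ have degree at most $n$, and $q$ is monic with all its zeros in $K_n$. Thus $H_n$ is assembled from finite-dimensional parts of the modules $\operatorname{Hom}(q)$, with $q$ in a compact family. We have
$$F=\bigcup_nH_n,\qquad\mathbf RH_n=H_n,\qquad H_n-H_n\subset H_{2n}.$$

LEMMA. *Each $H_n$ is closed in $L$, and its bounded subsets are relatively compact.*

PROOF. For $0\le l\le n$, consider the mapping
$$(p,\lambda_1,\dots,\lambda_l)\mapsto p\,e_{\lambda_1}\cdots e_{\lambda_l}\qquad(\deg p\le n,\ \lambda_i\in K_n).$$
It is norm-continuous, by (2) of 4.1 and the fact that products of tame sets are bounded. Restrict it to the compact set on which the coefficient vector of $p$ has length 1 and $\prod(t-\lambda_i)$ has real coefficients. The union of the images, over $l$, is a compact subset of $F-\{0\}$, and $H_n$ is the set of its real multiples. Both assertions follow. ∎

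**5.3.** COMPONENTS. A *component* of $h$ is an element $\chi h$ of $L$, where $\chi$ is the characteristic function of a measurable set.

LEMMA.

(1) *Only countably many components of $h$ belong to $F$.*

(2) *For each $f\in F$, there is a real $s\in(0,1)$ such that $\chi h\in F$, where $\chi$ is the characteristic function of $\{f+sh\ge0\}$.*

PROOF. (1). We show that each $H_n$ contains only finitely many components. Otherwise, by Lemma 5.2, it contains a convergent sequence of distinct components $h_i$. The differences $d_i=h_{i+1}-h_i$ are nonzero, lie in $H_{2n}$, and tend to 0. Passing to a subsequence of the $d_i$, we may assume that $d_i/\|d_i\|\to g$. Then $\|g\|=1$, and $g$ vanishes outside $\Omega_0$.

Each $|d_i|$ is a component of $h$. Therefore
$$\frac{|d_i|}{\|d_i\|}\wedge h\le|d_i|\longrightarrow0.$$
It follows that $|g|\wedge h=0$, so that $g$ vanishes on $\Omega_0$ as well. This is a contradiction.

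(2). For some $n$, the set of $s\in(0,1)$ with $(f+sh)^+\in H_n$ is uncountable. It therefore contains a strictly decreasing sequence $(s_i)$ together with its limit $s$. The quotients
$$\frac{(f+s_ih)^+-(f+sh)^+}{s_i-s}$$
belong to $H_{2n}$, lie between 0 and $h$, and converge pointwise to $\chi h$. By dominated convergence, they converge in $L$. Since $H_{2n}$ is closed, $\chi h\in F$. ∎

**5.4.** PROOF OF THEOREM 3.4. Write $f_\lambda=\operatorname{Re}e_\lambda$. Choose an open disc $\Delta_0\subset G$ and an integer $k$ such that
$$h\preceq w_k,\qquad|f_\lambda|\preceq w_k\quad(\lambda\in\Delta_0).\tag{1}$$
Then choose a closed disc $\Delta\subset G$, of positive radius, on which $|\lambda|>k$. We shall find a family of quotients with a fixed pole over part of $\Delta$, and continue that pole to $\Delta_0$, where (1) excludes it.

*A fixed pattern of signs.* Given $\lambda\in\Delta$, apply (2) of Lemma 5.3 to $f_\lambda$, obtaining $s$ and $\chi$. Let $U=2\chi-1$ on $\Omega_0$, and $U=0$ elsewhere. Up to a null set, $U$ is determined by $\chi h$. So by (1) of Lemma 5.3, only countably many $U$ arise as $\lambda$ varies.

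Since $f_\lambda$ and $h$ vanish outside $\Omega_0$,
$$Uf_\lambda=|f_\lambda+sh|-s(2\chi h-h).$$
Thus $Uf_\lambda\in F$ and $Uf_\lambda+2h\ge|f_\lambda|$. Consequently, $\Delta$ is covered by the countably many sets
$$\{\lambda\in\Delta:\ Uf_\lambda+2h\in H_n,\ \ Uf_\lambda+2h\ge|f_\lambda|\}.$$
These are closed, by 5.1 and 5.2. By Baire's theorem, one of them contains an open disc $\Delta_1$. Fix the corresponding $U$ and $n$.

For all $\lambda\in G$, define
$$g_\lambda=Uf_\lambda+2h\in L,\qquad\gamma_j(\lambda)=c_j(g_\lambda).$$
Since $\lambda\mapsto e_\lambda$ is holomorphic, each $\gamma_j$ is harmonic on $G$. For $\lambda\in\Delta_1$, we have $g_\lambda\in H_n$ and
$$\gamma_j(\lambda)\ge|c_j(f_\lambda)|.\tag{2}$$

*A fixed pole.* The $\gamma_j$ are nonnegative on $\Delta_1$. By Harnack's inequality, for any $\lambda,\mu\in\Delta_1$ there is a constant $M$, independent of $j$, such that $\gamma_j(\lambda)\le M\gamma_j(\mu)$. Hence
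$$r=\limsup_{j\to\infty}\gamma_{-j}(\lambda)^{1/j}$$
is independent of $\lambda\in\Delta_1$. It is finite, since $g_\lambda$ is a rational function. Since $f_\lambda=\frac12(e_\lambda+e_{\bar\lambda})$ has a pole at $\lambda$, (2) gives
$$r\ge|\lambda|>k.$$

Pringsheim's theorem states that a power series with nonnegative coefficients and finite positive radius of convergence is singular at the positive point of its circle of convergence. Applied in the variable $t^{-1}$, it shows that $r$ is a pole of $g_\lambda$ for every $\lambda\in\Delta_1$.

*Continuation of the pole.* Let $\mathcal A$ be the ring of real-analytic functions on $G$. It is an integral domain, because $G$ is connected. Put $\mathcal K=\mathcal Q(\mathcal A)$. For $j>n$, the function $\gamma_j$ vanishes on $\Delta_1$, and hence on $G$. So
$$\Gamma=\sum_j\gamma_jt^j$$
belongs to $\mathcal A((t^{-1}))$.

For $\lambda\in\Delta_1$, the denominator of $g_\lambda$ gives a nontrivial linear relation among the $n+1$ columns of the matrix
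$$\bigl(\gamma_{j-i}(\lambda)\bigr)_{j<0,\ 0\le i\le n}.$$
All minors of order $n+1$ therefore vanish on $\Delta_1$, and hence on $G$. The columns are thus dependent over $\mathcal K$. This means that $Q\Gamma=P$ for some $P,Q\in\mathcal K[t]$ with $Q\ne0$. After cancelling common factors and clearing denominators, we may assume that $P$ and $Q$ lie in $\mathcal A[t]$ and are relatively prime in $\mathcal K[t]$. Evaluating the coefficients at any $\lambda\in G$ gives
$$Q_\lambda\Gamma_\lambda=P_\lambda\qquad\text{in }\mathbf R((t^{-1})).\tag{3}$$

For $\lambda\in\Delta_1$, the series $\Gamma_\lambda$ is the expansion of $g_\lambda$, which has a pole at $r$. Hence $Q_\lambda(r)=0$ on $\Delta_1$, and so $Q(r)=0$ in $\mathcal A$.

For $\lambda\in\Delta_0$, (1) yields
$$|\gamma_j(\lambda)|\le c_j(|f_\lambda|+2h)\le3c_j(w_k).$$
Since $r>k$, the series $\Gamma_\lambda$ converges absolutely at $t=r$. By (3),
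$$P_\lambda(r)=Q_\lambda(r)\Gamma_\lambda(r)=0\qquad(\lambda\in\Delta_0),$$
and so $P(r)=0$ in $\mathcal A$.

Thus $t-r$ divides both $P$ and $Q$. This contradiction shows that the order assumed in 4.1 does not exist. ∎

REMARK. Unlike the proof of Theorem 3.3, this proof uses the completeness of the coefficient field. It does not decide the corresponding question for $\mathbf Q[t]$.
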